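# Stopping times and $L_p$-approximation of path-dependent functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L_p$-approximation, $2\le p<\infty$, of a functional of a diffusion path by stochastic integrals of step processes with $n$ steps. For functionals that are $\theta$-Hölder in the supremum norm, the optimal worst-case error with arbitrary stopping times has order $n^{-\theta}$ for $\theta<1/2$, $n^{-1/2}\log n$ for $\theta=1/2$, and $n^{-1/2}$ for $\theta>1/2$. The best deterministic time-nets give only $n^{-\theta/2}$, and choosing each time one step in advance gains at most a logarithm. In local volatility models, every sufficiently integrable increasing Borel functional with finite initial delta has the rate $n^{-1/2}$. The Hölder bounds follow from a Jackson inequality for Besov spaces on the path space, valid for path-dependent Lipschitz diffusion coefficients with nondegenerate correlation.

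## 1. Introduction

This paper concerns the approximation of a stochastic integral by integrals of step processes, or hedging with finitely many trades, when the terminal value depends on the whole path.

For a function of the endpoint of a (geometric) Brownian motion there is a detailed theory; see [GTe, G, GH] for $L_2$ and Geiss and Toivola [GT] for $L_p$. Equidistant nets give the rate $n^{-\theta/2}$, $0<\theta<1$, exactly on the Gaussian Besov space $\mathbb B^\theta_{p,\infty}$. Any positive smoothness suffices to recover $n^{-1/2}$ with deterministic nets that accumulate at the terminal time, and random nets do not improve on this rate [GG].

These results use that the integrand is singular at one known time. Section 6 of [GT] asks about path-dependent terminal conditions and more general diffusions. It also raises the role of the assumption that each point of a random net is determined at the preceding one. Gasbarra and Laitinen [GaL] treat one path-dependent example and record the general problem as open. We determine the optimal rates for fully path-dependent Hölder functionals, and find that they depend on exactly this assumption about the nets.

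We need some notation. Let $W$ be a standard $d$-dimensional Brownian motion on $[0,1]$ with augmented filtration $(\mathcal F_t)$ and $\mathcal F=\mathcal F_1$. On $C:=C([0,1];\mathbb R^d)$ put $\|x\|_t:=\sup_{s\le t}|x(s)|$ and $\|x\|:=\|x\|_1$. The driving process solves
$$dY_t=\sigma(t,Y)\,dW_t,\qquad Y_0=y_0\in\mathbb R^d,$$
where $\sigma:[0,1]\times C\to\mathbb R^{d\times d}$ is measurable and
$$|\sigma(t,x)-\sigma(t,x')|\le L\|x-x'\|_t,\qquad |\sigma(t,0)|\le L. \tag{1}$$
We write $\sigma_t:=\sigma(t,Y)$, denote its rows by $\sigma^k_t$, and assume that
$$\sum_{k=1}^d u_k^2|\sigma_t^k|^2\le\kappa^2|u\sigma_t|^2\qquad\text{for all row vectors }u. \tag{2}$$
Condition (2) restricts only the correlation of the coordinates, so volatilities may vanish. It holds with $\kappa=1$ if $d=1$ or if $\sigma$ is diagonal, hence in both models of [GT].

**Definition 1.1.** A *step process* is an adapted, right-continuous, piecewise constant process $v=(v_t)_{t\in[0,1)}$ of row vectors with a finite number $N(v)$ of jumps. For $\xi\in L_p$ let
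$$a_n(\xi)_p:=\inf\Big\|\xi-\mathbb E\xi-\int_0^1v_t\,dY_t\Big\|_p ,$$
where $v$ runs over the step processes with $(\int_0^1|v_t\sigma_t|^2dt)^{1/2}\in L_p$ and $N(v)\le n-1$ a.s. We also use three variants of the constraint on the jumps:

(i) For $\bar a_n(\xi)_p$ we require only $\mathbb EN(v)\le n-1$.

(ii) For $a_n^{\rm pred}(\xi)_p$ the jumps lie in a net of stopping times $0=\tau_0\le\dots\le\tau_n=1$ with each $\tau_i$ being $\mathcal F_{\tau_{i-1}}$-measurable, as in [GT].

(iii) For $a_n^{\det}(\xi)_p$ this net is deterministic.

All nets may depend on $\xi$, and $\bar a_n\le a_n\le a_n^{\rm pred}\le a_n^{\det}$. The results are as follows.

**(1)** For $0<\theta\le1$ let $H_\theta$ consist of all $\Phi:C\to\mathbb R$ with $|\Phi(x)-\Phi(x')|\le\|x-x'\|^\theta$, and put
$$r_\theta(n):=\begin{cases}n^{-\theta},&0<\theta<1/2,\\ n^{-1/2}\log(n+1),&\theta=1/2,\\ n^{-1/2},&1/2<\theta\le1.\end{cases}$$

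**Theorem 1.2.** *Let $2\le p<\infty$ and $0<\theta\le1$. There is a constant $c$ such that for all $n\ge1$:*

(i) *$a_n(\Phi(Y))_p\le c\,r_\theta(n)$ for every $\Phi\in H_\theta$.*

(ii) *If $d=1$ and $Y=W$, then $\sup_{\Phi\in H_\theta}\bar a_n(\Phi(W))_p\ge r_\theta(n)/c$.*

**(2)** For $\theta<1/2$ this exponent is twice the best one available with the nets of [GT].

**Theorem 1.3.** *Let $2\le p<\infty$, $0<\theta\le1$, $d=1$ and $Y=W$. There is a constant $c$ such that for all $n\ge1$,*
$$\frac{n^{-\theta/2}}c\le\sup_{\Phi\in H_\theta}a_n^{\det}(\Phi(W))_p\le c\,n^{-\theta/2},\qquad \sup_{\Phi\in H_\theta}a_n^{\rm pred}(\Phi(W))_p\ge\frac{(n\log(n+1))^{-\theta/2}}c .$$

**(3)** Monotonicity can replace smoothness. Call $\Phi$ *increasing* if $\Phi(x)\le\Phi(x')$ whenever $x_k(t)\le x_k'(t)$ for all $k,t$. We speak of a *local volatility model* if, in addition to (1) and (2), the $k$th row of $\sigma(t,x)$ depends only on $(t,x_k(t))$. In such a model let $Y^h$ start at $y_0+h(1,\dots,1)$. By the scalar comparison theorem, $Y^h$ increases with $h$. The *initial delta* of an increasing $\Phi$ is
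$$\delta(\Phi):=\liminf_{h\downarrow0}h^{-1}\,\mathbb E\big[\Phi(Y^h)-\Phi(Y)\big]\in[0,\infty].$$

**Theorem 1.4.** *Consider a local volatility model, $2\le p<q<\infty$, and an increasing Borel function $\Phi$ with $0\neq\xi:=\Phi(Y)\in L_q$. Then, with $c$ independent of $\Phi$ and $n$,*
$$a_n(\xi)_p\le c\,\frac{\|\xi\|_q}{\sqrt n}\,\sqrt{\log\Big(e+\frac{\delta(\Phi)}{\|\xi\|_q}\Big)} .$$

Monotone functions are differentiable almost everywhere. Hence *every bounded increasing Borel functional has the rate $n^{-1/2}$ in every $L_p$, for almost every starting point on each line parallel to $(1,\dots,1)$.* Barrier, Asian, lookback and Parisian digitals are covered, with no regularity of the barriers.

**(4)** Theorem 1.2(i) is a case of the Jackson inequality in Theorem 5.1. That inequality also identifies the Besov spaces on which the rate $n^{-1/2}$ holds (Corollary 5.2 and Remark 5.5). With $n$ steps on average, it gives this rate for indicators of sets of paths whose boundary has finite upper Minkowski content.

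We now compare with earlier work. For functionals that are Lipschitz in the supremum norm, the $L_2$-rate $n^{-1/2}$ along equidistant nets is due to Zhang [Z]; see also [MZ]. From these papers we take the idea that the hedge ratio of such a functional is a martingale plus a process of bounded variation. The upper bound in Theorem 1.3 is essentially Zhang's estimate combined with interpolation, and is included only for comparison. Fractional smoothness at finitely many fixed dates is treated in [GGG], and variation estimates for fully path-dependent data in [GY].

Discretization at exit times is classical [K]. Fukasawa [F] and Gobet and Landon [GoL] found asymptotically optimal schemes of this type. Their results assume a continuous semimartingale integrand or a smooth price function, and hold after localization or almost surely. Here the assumptions are on the terminal value, and the $L_p$-bounds hold for each $n$. The gain from free knots for deterministic functions is classical as well [D].

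The main new step is Proposition 4.2. It approximates a sum of semimartingales with a tolerance proportional to their current combined size. The resulting bound involves the geometric mean of two norms: a small one, that of the stochastic integral, and a large one, that of the integrand as a semimartingale.

## 2. Preliminaries

### Notation

We use $|\cdot|$ for Euclidean norms, $\|\cdot\|_r$ for $L_r$-norms of random variables, and $\mathbb E_t:=\mathbb E(\cdot\,|\mathcal F_t)$. Constants $c\ge1$ may change from line to line. Unless stated otherwise, they depend only on $(d,L,\kappa,y_0)$ and the exponents involved. We put
$$S(z):=\Big(\int_0^1|z_t|^2dt\Big)^{1/2},\qquad\sigma^*:=\sup_t|\sigma_t|\in\bigcap_{r<\infty}L_r .$$
Given $\xi\in L_2$, the process $z$ is defined by $\xi=\mathbb E\xi+\int_0^1z\,dW$. Each error in Definition 1.1 is a $2$-Lipschitz function of $\xi\in L_p$.

### Martingale inequalities

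Let $1<r<\infty$ and $M=\int_0^\cdot z\,dW$ with $S(z)\in L_r$. The Burkholder–Davis–Gundy inequalities, in continuous and discrete time, give
$$\frac{\|S(z)\|_r}c\le\|M_1\|_r\le c\|S(z)\|_r,\qquad\Big\|\Big(\sum_i|M_{\rho_i}-M_{\rho_{i-1}}|^2\Big)^{1/2}\Big\|_r\le c\|S(z)\|_r \tag{3}$$
for every increasing sequence of stopping times $(\rho_i)$. In particular, the error of a step process $v$ is comparable to $\|S(z-v\sigma)\|_p$. We also use the convexity inequality [Ga]: for $\zeta_j\ge0$ and increasing times $t_j$,
$$\Big\|\sum_j\mathbb E_{t_j}\zeta_j\Big\|_r\le r\Big\|\sum_j\zeta_j\Big\|_r. \tag{4}$$

### Semimartingales and exit times

Our semimartingales have the form $X=X_0+M+A$. Here $M$ is a continuous local martingale, $A$ is adapted and càdlàg with finite total variation $\operatorname{V}(A)$, and $M_0=A_0=0$. The space $\mathcal H_q$ is defined by the norm
$$\|X\|_{\mathcal H_q}:=\big\||X_0|+\langle M\rangle_1^{1/2}+\operatorname V(A)\big\|_q .$$
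For vectors we add the norms of the coordinates.

For real-valued $X$ and $\varepsilon>0$, let $\rho_0:=0$ and $\rho_{i+1}:=\inf\{t>\rho_i:|X_t-X_{\rho_i}|>\varepsilon\}\wedge1$. Put $X^{[\varepsilon]}_t:=X_{\rho_i}$ on $[\rho_i,\rho_{i+1})$. This is a step process with $|X-X^{[\varepsilon]}|\le\varepsilon$ on $[0,1)$.

**Lemma 2.1.** *For $1\le q<\infty$,*
$$\|N(X^{[\varepsilon]})\|_q\le c\big(\varepsilon^{-2}\|\langle M\rangle_1\|_q+\varepsilon^{-1}\|\operatorname V(A)\|_q\big).$$

*Proof.* If $\rho_i<1$, then the increment of $M$ or of $A$ over $(\rho_{i-1},\rho_i]$ has size at least $\varepsilon/2$. Thus
$$N(X^{[\varepsilon]})\le4\varepsilon^{-2}\sum_i|M_{\rho_i}-M_{\rho_{i-1}}|^2+2\varepsilon^{-1}\operatorname V(A).$$
Apply (3) with $r=2q$. ∎

## 3. Fractional smoothness on the path space

For a Lipschitz function $\Psi:C\to\mathbb R$, let $\operatorname{lip}\Psi(x)$ be the infimum of the Lipschitz constants of $\Psi$ on balls centered at $x$. This function is bounded and upper semicontinuous.

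**Definition 3.1.** For $2\le r<\infty$, $1<q<\infty$, $\xi\in L_r$ and $\lambda>0$, let
$$K_{r,q}(\xi,\lambda):=\inf_{\Psi\text{ Lipschitz}}\big\{\|\xi-\Psi(Y)\|_r+\lambda\|\operatorname{lip}\Psi(Y)\|_q\big\}+\lambda\|\xi\|_r .$$
For $q\ge2$, $0<\theta<1$ and $1\le s\le\infty$, the Besov space $\mathbb B^\theta_{q,s}(Y)$ is defined by the norm $\|(2^{l\theta}K_{q,q}(\xi,2^{-l}))_{l\ge0}\|_{\ell_s}$.

**Example 3.2.** Let $0<\lambda\le1$.

(i) If $f$ belongs to the Gaussian Besov space $(L_q(\gamma_d),\mathbb D_{1,q})_{\theta,s}$ of [GT], then $f(W_1)\in\mathbb B^\theta_{q,s}(W)$. This follows from the density of $C_c^\infty$ in $\mathbb D_{1,q}$.

(ii) Let $\Phi\in H_\theta$ with $\Phi(0)=0$. The function $\Psi(x):=\inf_{x'}\{\Phi(x')+\lambda^{\theta-1}\|x-x'\|\}$ is $\lambda^{\theta-1}$-Lipschitz, and $0\le\Phi-\Psi\le\lambda^\theta$. Hence $K_{r,q}(\Phi(Y),\lambda)\le c\lambda^\theta$.

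(iii) Let $B\subseteq C$ be a Borel set with
$$\sup_{\varepsilon>0}\varepsilon^{-1}\,\mathbb P\big(\operatorname{dist}(Y,\partial B)\le\varepsilon\big)<\infty. \tag{5}$$
An example is $B=\{F>0\}$, where $F$ is Lipschitz and $F(Y)$ has a bounded density. Outside the $\varepsilon$-neighborhood of $\partial B$, the function $\Psi:=(1-\operatorname{dist}(\cdot,B)/\varepsilon)_+$ is locally constant and equals $1_B$. So $K_{p,q}(1_B(Y),\lambda)\le c_B(\varepsilon^{1/p}+\lambda\varepsilon^{1/q-1})$ for $\varepsilon\le1$. Taking $1/q=1-1/(2p)$ and $\varepsilon=\lambda^{2p/3}$ gives $K_{p,q}(1_B(Y),\lambda)\le 2c_B\lambda^{2/3}$.

The next two propositions turn properties of a functional into properties of its integrand with respect to $Y$. Neither uses (2).

**Proposition 3.3.** *Let $\Psi:C\to\mathbb R$ be Lipschitz and $1<q<\infty$. There are bounded semimartingales $\Delta^m$ such that $\mathbb E\Psi(Y)+\int_0^1\Delta^m\,dY\to\Psi(Y)$ in every $L_r$, $r<\infty$, and*
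$$\limsup_m\|\Delta^m\|_{\mathcal H_q}\le c\,\|\operatorname{lip}\Psi(Y)\|_q .$$

*Proof.* (a) *Discretization.* Let $t_i=i/m$ and $I_i=[t_i,t_{i+1})$, and let $\iota:(\mathbb R^d)^{m+1}\to C$ be polygonal interpolation. We mollify with kernels supported in $\{\max_j|x_j|\le1/m\}$. Let $f$ be the mollification of $\Psi\circ\iota$. For $t\in I_i$, let $s_i(t,x_0,\dots,x_i)$ be that of $\sigma(t,\iota(x_0,\dots,x_i,x_i,\dots,x_i))$. Define
$$X_0:=y_0,\qquad X_{i+1}:=X_i+\int_{I_i}\tilde\sigma_t\,dW_t,\qquad\tilde\sigma_t:=s_i(t,X_0,\dots,X_i)\quad(t\in I_i).$$
On $I_i$ we have
$$|\tilde\sigma_t-\sigma_t|\le L\Big(\frac1m+\max_{j\le i}|X_j-Y_{t_j}|+\sup_{|s-s'|\le1/m}|Y_s-Y_{s'}|\Big).$$
The usual Gronwall argument therefore gives $\|\iota X-Y\|\to0$ and $\sup_t|\tilde\sigma_t-\sigma_t|\to0$ in every $L_r$. We pass to a subsequence along which the first convergence is also almost sure.

The dual of the maximum norm is the sum norm. Hence $\sum_j|\partial_js_i|\le d^2L$, where $\partial_j$ is the derivative in $x_j$. Likewise $G:=\sum_j|\partial_jf(X)|$ is at most the Lipschitz constant of $\Psi$ on the ball of radius $2/m$ about $\iota X$. So $G$ is bounded uniformly in $m$, and Fatou's lemma gives
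$$\limsup_m\|G\|_q\le\|\operatorname{lip}\Psi(Y)\|_q. \tag{6}$$

(b) *The integrand.* Put $u_m:=f$ and
$$u_i(x_0,\dots,x_i):=\mathbb E\,u_{i+1}\Big(x_0,\dots,x_i,\ x_i+\int_{I_i}s_i(t,x_0,\dots,x_i)\,dW_t\Big).$$
These functions are $C^1$ with bounded gradients, and $u_i(X_0,\dots,X_i)=\mathbb E_{t_i}f(X)$. Let $P_i:=\partial_iu_i(X_0,\dots,X_i)$. Define $\Delta_t:=\mathbb E_tP_{i+1}$ on $I_i$ and $\Delta_1:=P_m$. The Clark–Ocone formula on each $I_i$ yields
$$f(X)=\mathbb Ef(X)+\int_0^1\Delta_t\tilde\sigma_t\,dW_t. \tag{7}$$
We have $\Delta=\Delta_0+M+A$, where $M=\int\Gamma\,dW$ and $A$ is constant except for the jumps $\mathbb E_{t_j}P_{j+1}-P_j$ at $t_j$, $0<j<m$.

Differentiate the recursion for $u_i$ in $x_j$ and iterate over $i=j,\dots,m-1$. This gives
$$P_j=\mathbb E_{t_j}\Big[P_{j+1}+\partial_jf(X)+\sum_{i=j}^{m-1}P_{i+1}\int_{I_i}\partial_js_i\,dW\Big].$$
Since $P_{i+1}=\Delta_{t_i}+\int_{I_i}\Gamma\,dW$, Itô's isometry bounds the jump at $t_j$ by $\mathbb E_{t_j}\zeta_j$, where
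$$\zeta_j:=|\partial_jf(X)|+\sum_{i\ge j}\int_{I_i}|\Gamma_t||\partial_js_i|\,dt.$$
Moreover $\sum_{t_j>t}\zeta_j\le G+d^2L\int_t^1|\Gamma_s|ds$. By (4), the variation of $A$ on $(t,1]$ satisfies
$$\|\operatorname V_{(t,1]}(A)\|_q\le c\Big(\|G\|_q+\Big\|\int_t^1|\Gamma_s|ds\Big\|_q\Big). \tag{8}$$

(c) *Closing the estimate.* Let $g(t):=\|(\int_t^1|\Gamma_s|^2ds)^{1/2}\|_q$, which is finite for fixed $m$. With $\eta:=\Delta_1-(A_1-A_t)$ we have $\Delta_t=\mathbb E_t\eta$ and $M_1-M_t=\eta-\mathbb E_t\eta$. Since $|\Delta_1|\le G$, (3) and (8) imply
$$g(t)\le c\big(\|G\|_q+\sqrt h\,g(t)+g((t+h)\wedge1)\big)\qquad(h>0).$$
Choose $h$ with $c\sqrt h\le1/2$ and iterate backward from $g(1)=0$. We get $g(0)\le c\|G\|_q$, and then $\|\Delta\|_{\mathcal H_q}\le c\|G\|_q$. By (6), $\Delta^m:=\Delta$ satisfies the asserted bound.

The same estimate holds for every exponent, so $\sup_t|\Delta_t^m|$ is bounded in each $L_r$ uniformly in $m$. We may thus replace $\tilde\sigma$ by $\sigma$ in (7), with an error that tends to zero in each $L_r$. ∎

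**Proposition 3.4.** *In a local volatility model, let $\Phi$ be bounded, increasing and Borel with $\delta(\Phi)<\delta'$, and let $q<\infty$. Then $\Phi(Y)-\mathbb E\Phi(Y)$ is an $L_q$-limit of integrals $\int_0^1\Delta\,dY$, where $\Delta$ is bounded with coordinates $U^k/J^k$ such that*

(i) *$U^k$ is a nonnegative càdlàg supermartingale with $U_0^k\le\delta'$;*

(ii) *$J^k=\exp(\int_0^\cdot\beta^kdW-\frac12\int_0^\cdot|\beta^k|^2dt)$ with $|\beta^k|\le L$.*

*Proof.* Choose $h_m\downarrow0$ realizing the lower limit $\delta(\Phi)$. By Lemma A.2 there are uniformly bounded, smooth, increasing cylinder functions $\Phi_m(x)=f_m((x(t_j))_j)$, each with bounded gradient, such that
$$\|\Phi_m(Y^h)-\Phi(Y^h)\|_1\le h_m/m\qquad\text{for }h\in\{0,h_m\}.$$
Mollify each row of $\sigma$ in its space variable, and denote the resulting diffusions by $Y^{m,h}$. We choose the mollification so fine that $\sigma$ changes by at most $1/m$ and
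$$\|\Phi_m(Y^{m,h})-\Phi(Y^h)\|_1\le2h_m/m\qquad\text{for }h\in\{0,h_m\}.$$

The $k$th coordinate of $Y^{m,h}$ is differentiable in $h$, and its derivative $J^k$ has the form (ii). By the mean value theorem there is $h_m'\in(0,h_m)$ at which the derivative of $h\mapsto\mathbb E\Phi_m(Y^{m,h})$ equals $\delta(\Phi)+o(1)$.

Put $\tilde Y:=Y^{m,h_m'}$ and $\xi_m:=\Phi_m(\tilde Y)$. This variable lies between $\Phi_m(Y^{m,0})$ and $\Phi_m(Y^{m,h_m})$, both of which tend to $\Phi(Y)$ in $L_1$. By boundedness, $\xi_m\to\Phi(Y)$ in $L_q$.

The Clark–Ocone formula gives $\xi_m-\mathbb E\xi_m=\int_0^1\Delta\,d\tilde Y$, where $\Delta$ has coordinates $U^k/J^k$ and
$$U^k_t:=\mathbb E_t\sum_{t_j>t}\partial_{j,k}f_m\big((\tilde Y_{t_i})_i\big)\,J^k_{t_j}.$$
All summands are nonnegative, so $U^k$ is a nonnegative supermartingale. Also, $U_0^k$ is at most the derivative in $h$ just considered. Hence (i) holds for large $m$.

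Let $\rho:=\inf\{t:|\Delta_t|>R\}\wedge1$. The maximal inequality for $U^k$ and the moment bounds for $\sup_t1/J_t^k$ show that $\mathbb P(\rho<1)\to0$ as $R\to\infty$, uniformly in large $m$. The process $U^k1_{[0,\rho)}$ still satisfies (i), and
$$\int_0^\rho\Delta\,d\tilde Y=\mathbb E(\xi_m|\mathcal F_\rho)-\mathbb E\xi_m$$
differs from $\xi_m-\mathbb E\xi_m$ by at most $2\|\xi_m\|_\infty1_{\{\rho<1\}}$. Since $|\Delta|\le R$ on $[0,\rho)$, replacing $\tilde Y$ by $Y$ costs $o(1)$ in $L_q$ as $m\to\infty$. Let $m\to\infty$ and then $R\to\infty$. ∎

## 4. Step approximation with a relative tolerance

The quadratic variation of a semimartingale grows like the square of its norm. Measured relative to the current size of the process, it grows only linearly.

**Lemma 4.1.** *For real-valued $X=X_0+M+A\in\mathcal H_q$, $1<q<\infty$, and $\alpha>0$,*
$$\Big\|\int_0^1\frac{d\langle M\rangle_t}{\alpha^2+X_t^2}\Big\|_q\le\frac c\alpha\|X\|_{\mathcal H_q}.$$

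*Proof.* Let $\varphi'(x)=\alpha^{-1}\arctan(x/\alpha)$, so that $\varphi''(x)=(\alpha^2+x^2)^{-1}$. By convexity the jump terms in Itô's formula are nonnegative. Therefore
$$\frac12\int_0^1\varphi''(X_t)\,d\langle M\rangle_t\le\varphi(X_1)-\varphi(X_0)-\int_0^1\varphi'(X_{t-})\,dX_t .$$
Now use $|\varphi'|\le\pi/(2\alpha)$ and (3). ∎

We treat all scales with a single net. This is what produces the sharp logarithm at $\theta=1/2$.

**Proposition 4.2.** *Let $1<q<\infty$ and $\Delta=\Delta^0+\dots+\Delta^\nu$, where $\|\Delta^l\|_{\mathcal H_q}\le2^l\alpha_l$ with $\alpha_l>0$. Put*
$$\Lambda:=\sum_{l=0}^\nu2^{l/2}\alpha_l,\qquad\pi_l:=\frac{2^{l/2}\alpha_l}\Lambda,\qquad R:=\Big(\sum_{l=0}^\nu\pi_l\frac{S(\Delta^l\sigma)^2}{\alpha_l^2}\Big)^{1/2}.$$
*For all $m\ge2^\nu$ and $b\ge1$ there is a step process $v$ with*
$$\|N(v)\|_q\le c\,\frac mb\qquad\text{and}\qquad S((\Delta-v)\sigma)\le c\,\frac\Lambda{\sqrt m}\,(b\sigma^*+R)\quad\text{a.s.}$$

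*Proof.* Fix a coordinate $k$. Let $X^l=X^l_0+M^l+A^l$ be the $k$th coordinate of $\Delta^l$, and let $X=X_0+M+A$ be their sum. Put
$$\omega_l:=\big(b^2+(X^l/\alpha_l)^2\big)^{1/2},\qquad\omega:=\Big(\sum_l\pi_l\omega_l^2\Big)^{1/2},\qquad Q_l:=\int_0^1\frac{d\langle M^l\rangle}{\alpha_l^2\omega_l^2}.$$
Lemma 4.1 with $\alpha=b\alpha_l$ gives $\|Q_l\|_q\le c2^l/b$.

(a) *Freezing the tolerance.* The function $g(x)=\frac12\log(\alpha^2+x^2)$ satisfies $|g'|\le1/\alpha$ and $|g'|^2\vee|g''|\le(\alpha^2+x^2)^{-1}$. By Itô's formula, the martingale part of $\log\omega_l$ has quadratic variation at most $Q_l$. Its remaining part has variation at most $\operatorname V(A^l)/(b\alpha_l)+Q_l/2$.

Define $\bar\omega_l:=\exp((\log\omega_l)^{[1]})$ and $\bar\omega:=(\sum_l\pi_l\bar\omega_l^2)^{1/2}$. Then $\bar\omega$ is a step process, and Lemma 2.1 gives
$$\bar\omega\ge b,\qquad\omega/e\le\bar\omega\le e\,\omega,\qquad\|N(\bar\omega)\|_q\le c\sum_{l\le\nu}\frac{2^l}b\le c\,\frac mb .$$

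(b) *The normalized process.* Let $Z:=\int_0^\cdot dX_t/\bar\omega_{t-}$. The Cauchy–Schwarz inequality yields
$$d\langle M\rangle\le\omega^2\sum_l\frac{d\langle M^l\rangle}{\pi_l\omega_l^2}.$$
So the quadratic variation of the martingale part of $Z$ has $L_q$-norm at most
$$e^2\sum_l\frac{\alpha_l^2}{\pi_l}\|Q_l\|_q\le\frac cb\sum_l\frac{2^l\alpha_l^2}{\pi_l}=\frac{c\Lambda^2}b .$$
The variation of the remaining part has $L_q$-norm at most $b^{-1}\sum_l2^l\alpha_l\le\sqrt m\,\Lambda/b$. With $\varepsilon:=\Lambda/\sqrt m$, Lemma 2.1 gives $\|N(Z^{[\varepsilon]})\|_q\le cm/b$.

(c) *The approximation.* Form the net consisting of $0$, $1$ and the jump times of $\bar\omega$ and of $Z^{[\varepsilon]}$. On each interval $[\rho,\rho')$ of this net put $v^k:=X_\rho$. Both $\bar\omega$ and $Z^{[\varepsilon]}$ are constant there, so
$$|X_t-v_t^k|=\bar\omega_\rho|Z_t-Z_\rho|\le2e\,\varepsilon\,\omega_t .$$
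We have $\omega^2=b^2+\sum_l\pi_l(X^l/\alpha_l)^2$, and $|X^l||\sigma^k|\le\kappa|\Delta^l\sigma|$ by (2). It follows that
$$S\big((X-v^k)\sigma^k\big)\le2e\,\varepsilon\,(b\sigma^*+\kappa R).$$
Sum the errors and the numbers of jumps over $k=1,\dots,d$. ∎

## 5. The approximation problem in $L_p$

### A Jackson inequality

Put
$$E_{r,q}(\xi,n):=\frac1{\sqrt n}\sum_{l\ge0:\ 2^l\le n}2^{l/2}K_{r,q}(\xi,2^{-l}).$$

**Theorem 5.1.** *Let $2\le p<\infty$ and $n\ge1$.*

(i) *If $p<q<\infty$ and $\xi\in L_q$, then $a_n(\xi)_p\le c\,E_{q,q}(\xi,n)$.*

(ii) *If $1<q<\infty$ and $\xi\in L_p$, then $\bar a_n(\xi)_p\le c\,E_{p,q}(\xi,n)$.*

*Proof.* Assume $\xi\ne0$. Let $r=q$ in case (i) and $r=p$ in case (ii). Write $k_l:=K_{r,q}(\xi,2^{-l})>0$ and $E(m):=E_{r,q}(\xi,m)$. Proposition 3.3 and (3) provide semimartingales $D^l$ with
$$\|S(z-D^l\sigma)\|_r+2^{-l}\|D^l\|_{\mathcal H_q}\le ck_l .$$
Set $\Delta^0:=D^0$ and $\Delta^l:=D^l-D^{l-1}$. Since $k_{l-1}\le2k_l$ and $\|\xi\|_r\le k_0$, the numbers $\alpha_l:=ck_l$, with a larger $c$, satisfy
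$$\|S(\Delta^l\sigma)\|_r\le\alpha_l,\qquad\|\Delta^l\|_{\mathcal H_q}\le2^l\alpha_l .$$

Given $m\ge1$, apply Proposition 4.2 with $2^\nu\le m<2^{\nu+1}$. Minkowski's inequality in $L_{r/2}$ gives $\|R\|_r\le1$. The remainder satisfies $\|S(z-D^\nu\sigma)\|_r\le ck_\nu\le cE(m)$. Thus for each $b\ge1$ there is a step process $v$ with
$$\|N(v)\|_q\le c_1\frac mb,\qquad S(z-v\sigma)\le cE(m)(b\sigma^*+R'),\qquad\|R'\|_r\le1, \tag{9}$$
where $c_1\ge1$.

For (ii) take $m=n$ and $b=2c_1$ if $n\ge2$, and take $v=0$ if $n=1$.

For (i) we check the assumptions of Lemma A.1 with $\gamma:=\frac12(\frac1p-\frac1q)$. Given $m\le n$ and $0<u\le1$, take $b:=c_1(2/u)^{1/q}$ in (9). Then $\mathbb P(N(v)\ge m)\le u/2$. If $\mathbb P(B)\le u$, Hölder's inequality gives
$$\|1_B(b\sigma^*+R')\|_p\le b\,\|\sigma^*\|_{1/\gamma}\,u^{1/p-\gamma}+u^{2\gamma}\le cu^\gamma .$$
Moreover $E(m)\le\sqrt{n/m}\,E(n)$, and
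$$\|1_BS(z)\|_p\le c\|\xi\|_q\,\mathbb P(B)^{2\gamma}\le c\sqrt n\,E(n)\,\mathbb P(B)^\gamma .$$
So the lemma applies with $\Theta=cE(n)$. ∎

*Proof of Theorem 1.2(i).* Subtract $\Phi(0)$ and take $q=2p$. By Example 3.2(ii),
$$E_{q,q}(\Phi(Y),n)\le\frac c{\sqrt n}\sum_{2^l\le n}2^{l(1/2-\theta)}\le c\,r_\theta(n).\qquad∎$$

In the same way, Definition 3.1 and Example 3.2(iii) give the following.

**Corollary 5.2.** *Let $2\le p<q<\infty$ and $0<\theta<1$.*

(i) *We have $a_n(\xi)_p\le c\,r_\theta(n)\|\xi\|_{\mathbb B^\theta_{q,\infty}(Y)}$ and $a_n(\xi)_p\le c\,n^{-1/2}\|\xi\|_{\mathbb B^{1/2}_{q,1}(Y)}$.*

(ii) *If $B\subseteq C$ satisfies (5), then $\sup_n\sqrt n\,\bar a_n(1_B(Y))_p<\infty$.*

### Increasing functionals

*Proof of Theorem 1.4.* Let $\alpha:=\|\xi\|_q$ and $\ell:=\log(e+\delta(\Phi)/\alpha)$, which we may assume finite. Truncating $\Phi$ at $\pm j$ increases neither $\|\Phi(Y)\|_q$ nor $\delta(\Phi)$. By the $L_p$-continuity of $a_n$, it therefore suffices to prove
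$$a_n\Big(\int_0^1\Delta\,dY\Big)_p\le c\,\alpha\sqrt{\ell/n}$$
for $\Delta$ as in Proposition 3.4 with $\|\int_0^1\Delta\,dY\|_q\le3\alpha$ and $U_0^k\le\delta(\Phi)+\alpha$.

Fix $k$ and put $X:=\log(\alpha+U^k)$. The Doob–Meyer decomposition and Itô's formula give $X=X_0+M-A$, where $A$ is increasing and $\langle M\rangle\le2A$. Since $X\ge\log\alpha$ and $X_0\le\log\alpha+\ell$, we also have $A\le\ell+M$.

Let $1/s:=1/p-1/q$. If $M$ is bounded up to the stopping time $\rho$, then (3) gives
$$\|A_\rho\|_s\le\ell+c\|A_\rho\|_s^{1/2}<\infty.$$
Letting $\rho$ increase, we conclude that $\|A_1\|_s+\|\langle M\rangle_1\|_s\le c\ell$.

For $0<\varepsilon\le1$ define
$$v^k:=\big(\exp(X^{[\varepsilon]})-\alpha\big)\exp\big(-(\log J^k)^{[\varepsilon]}\big).$$
Then $|U^k/J^k-v^k|\le c\varepsilon(\alpha+U^k)/J^k$. Lemma 2.1 and (2) give
$$\|N(v)\|_s\le c_1\ell\varepsilon^{-2},\qquad S((\Delta-v)\sigma)\le c\varepsilon R,$$
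where $R:=\alpha\sigma^*\max_k\sup_t(1/J_t^k)+S(\Delta\sigma)$ satisfies $\|R\|_q\le c\alpha$. For $\varepsilon>1$ the same two bounds hold with $v=0$.

Given $m$ and $u$, choose $\varepsilon^2:=c_1\ell(2/u)^{1/s}/m$. Then $\mathbb P(N(v)\ge m)\le u/2$, and $\mathbb P(B)\le u$ implies
$$\|1_BS((\Delta-v)\sigma)\|_p\le c\varepsilon\alpha u^{1/s}\le c\,\alpha\sqrt{\ell/m}\;u^{1/(2s)}.$$
Also $\|1_BS(\Delta\sigma)\|_p\le c\alpha\,\mathbb P(B)^{1/s}$. Apply Lemma A.1 with $\gamma=1/(2s)$ and $\Theta=c\alpha\sqrt{\ell/n}$. ∎

**Remark 5.3.** The rate $n^{-1/2}$ passes to linear combinations, because $a_{2n}(\xi+\eta)_p\le a_n(\xi)_p+a_n(\eta)_p$. Every function of finitely many increasing events is a linear combination of indicators of their intersections, which are again increasing. This covers double barrier digitals, for example.

The initial delta is often easy to bound. Let $Y=W$, $d=1$, and let $F$ be increasing with $F(x+h)=F(x)+h$ for constants $h$. Maxima, minima, averages and quantiles of the path are of this kind. Then $\delta(1_{\{F>y\}})<\infty$ whenever $F(W)$ has a bounded density near $y$.

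### Lower bounds for arbitrary stopping times

The errors increase with $p$, so all lower bounds are proved for $p=2$. We repeatedly use that
$$|\Phi|\le1\ \text{ and }\ \Phi\text{ is }\lambda\text{-Lipschitz}\quad\Longrightarrow\quad\Phi/(2\lambda^\theta)\in H_\theta. \tag{10}$$

**Lemma 5.4.** *Let $I_1,\dots,I_m\subseteq[0,1]$ be disjoint open intervals. Let $\beta_i\ge0$ be random variables with $\int_{I_i}|z_t-u\sigma_t|^2dt\ge\beta_i$ for all row vectors $u$. Assume $\mathbb E\beta_i\ge\beta$ and $\mathbb E\beta_i^2\le D\beta^2$. If $m\ge4Dn$, then $\bar a_n(\xi)_2^2\ge m\beta/2$.*

*Proof.* Let $\mathbb EN(v)\le n$, and let $B_i$ be the event that $v$ jumps in $I_i$. Then $\sum_i\mathbb P(B_i)\le n$. By the Cauchy–Schwarz inequality,
$$\mathbb ES(z-v\sigma)^2\ge\sum_i\mathbb E\beta_i-\sum_i\mathbb E[1_{B_i}\beta_i]\ge m\beta-\sqrt{nmD}\,\beta\ge m\beta/2.\qquad∎$$

For an interval $I$, let $\eta_I$ equal $|I|^{-1/2}$ on its left half and $-|I|^{-1/2}$ on its right half. If $d=1$ and $Y=W$, Bessel's inequality allows the choice $\beta_i=(\int_{I_i}z\eta_{I_i}dt)^2$.

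*Proof of Theorem 1.2(ii).* We take $I_i=((i-1)/m,i/m)$.

(a) *The case $\theta<1/2$.* Let $w:=m^{-1/2}\sum_i\eta_{I_i}$. Since $|w|=1$ almost everywhere, $\tilde W:=\int_0^\cdot w\,dW$ is a Brownian motion. The variable $\xi:=\sin\tilde W_1$ is a $4m$-Lipschitz functional of $W$, with
$$z_t=w_t\,e^{-(1-t)/2}\cos\tilde W_t .$$
Hence $\int_{I_i}z\eta_{I_i}dt$ has mean $(em)^{-1/2}$ and modulus at most $m^{-1/2}$. Lemma 5.4 with $\beta=1/(em)$, $D=e^2$ and $m=\lceil4e^2n\rceil$ gives $\bar a_n(\xi)_2\ge1/c$. Now use (10).

(b) *The case $\theta>1/2$.* Suppose that $dz=\Gamma\,dW$ on each $I_i$, with $|\Gamma|\le\Gamma_1$ and $|\mathbb E\Gamma_t|\ge\Gamma_0$. Integration by parts gives
$$\int_{I_i}z\eta_{I_i}\,dt=\int_{I_i}H\Gamma\,dW,\qquad H(t):=\int_t^{i/m}\eta_{I_i}\,ds,\qquad\int_{I_i}H^2dt=\frac1{12m^2}.$$
Thus $\mathbb E\beta_i\ge\Gamma_0^2/(12m^2)$ and $\mathbb E\beta_i^2\le c\,\Gamma_1^4/m^4$. By Lemma 5.4,
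$$\bar a_n(\xi)_2\ge\Gamma_0/\sqrt{24m}\qquad\text{whenever }m\ge c\,(\Gamma_1/\Gamma_0)^4\,n. \tag{11}$$
For $\xi=\cos W_1$ we have $\Gamma_t=-\mathbb E_t\cos W_1$. So (11) applies with $\Gamma_1=1$ and $\Gamma_0=e^{-1/2}$, and (10) completes this case.

(c) *The case $\theta=1/2$.* For $l\ge1$ let $h=2^{-l}$ and $G_i:=(W_{ih}-W_{(i-1)h})/\sqrt h$. Define functionals $\Phi_l$ by
$$T_l:=\sqrt h\sum_{i=1}^{2^l}(e^{-1/2}-\cos G_i),\qquad\Phi_l(W):=\sqrt h\,\sin T_l .$$
Then $|\Phi_l|\le2^{-l/2}$, and $\Phi_l$ is $2\cdot2^{l/2}$-Lipschitz. For $\Phi:=\Phi_1+\dots+\Phi_\nu$ we get, uniformly in $\nu$,
$$|\Phi(x)-\Phi(x')|\le2\sum_l\min\{2^{-l/2},2^{l/2}\|x-x'\|\}\le c\|x-x'\|^{1/2}.$$

On $((i-1)h,ih)$ the integrand of $\Phi_l(W)$ is a martingale with differential $\Gamma^l\,dW$, where
$$\Gamma_t^l=h^{-1}\,\mathbb E_t\frac{\partial^2\Phi_l}{\partial G_i^2}=\mathbb E_t\big[\cos G_i\cos T_l-\sqrt h\,\sin^2G_i\,\sin T_l\big].$$
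Hence $|\Gamma^l|\le2$, and $\mathbb E\Gamma^l_t$ does not depend on $t$. Removing the $i$th summand changes $T_l$ by at most $2\sqrt h$ and makes it independent of $G_i$. The central limit theorem therefore gives
$$\lim_{l\to\infty}\mathbb E\Gamma^l_t=e^{-1/2}\,e^{-\operatorname{var}(\cos W_1)/2}>0 .$$
For large $\nu$ we can thus apply (11) to $\Phi(W)$ with $m=2^\nu$, $\Gamma_1=2\nu$ and $\Gamma_0=\nu/c$. Take $\nu=\lceil\log_2(c'n)\rceil$ with a sufficiently large constant $c'$. Then $\bar a_n(\Phi(W))_2\ge\log(n+1)/(c\sqrt n)$. ∎

**Remark 5.5.** The functional in (c) satisfies
$$K_{q,q}(\Phi(W),2^{-j})\le c\sum_{l=1}^\nu\min\{2^{-l/2},2^{l/2-j}\}.$$
Its norm is therefore at most $c\nu^{1/s}$ in $\mathbb B^{1/2}_{q,s}(W)$, and at most $c$ in $\mathbb B^\theta_{q,s}(W)$ for $\theta<1/2$. On the other hand, $\sqrt n\,a_n(\Phi(W))_p\ge\nu/c$ for the $n$ used in (c).

Together with Corollary 5.2 this shows the following for $d=1$, $Y=W$ and $q>p$. *The inequality $\sup_n\sqrt n\,a_n(\xi)_p\le c\|\xi\|_{\mathbb B^\theta_{q,s}(W)}$ holds for all $\xi$ if and only if $\theta>1/2$ or $(\theta,s)=(1/2,1)$.*

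### Deterministic and predictable time-nets

Let $d=1$ and $Y=W$. Given $m$, put $t_i:=i/m$, $s:=m^{-1/2}$ and $G_i:=(W_{t_i}-W_{t_{i-1}})/s$. The conditional one-step errors are
$$R_i:=\min_{\alpha,\beta\in\mathbb R}\mathbb E_{t_{i-1}}\big|\mathbb E_{t_i}\xi-\alpha-\beta G_i\big|^2 .$$
Let $\tau$ be a net as in Definition 1.1(ii). The event that it has no point in $(t_{i-1},t_i)$ is
$$F_i=\bigcup_{l=1}^n\{\tau_{l-1}\le t_{i-1},\ \tau_l\ge t_i\}.$$
It belongs to $\mathcal F_{t_{i-1}}$, because $\tau_l$ is $\mathcal F_{\tau_{l-1}}$-measurable. On each path at most $n-1$ of these events fail. If the jumps of $v$ lie in $\tau$, orthogonality of martingale increments gives
$$\Big\|\xi-\mathbb E\xi-\int_0^1v\,dW\Big\|_2^2\ge\sum_{i=1}^m\mathbb E[1_{F_i}R_i]. \tag{12}$$

*Proof of Theorem 1.3.* Write $\chi(y):=\min\{1,y_+\}$.

(a) *The upper bound.* This step works for every $Y$ satisfying (1). Let $\Delta\in\mathcal H_{2p}$ and put $v:=\Delta_{i/n}$ on $[i/n,(i+1)/n)$. Then
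$$S((\Delta-v)\sigma)\le\sigma^*\Big(\int_0^{1/n}\sum_{i=0}^{n-1}|\Delta_{i/n+t}-\Delta_{i/n}|^2dt\Big)^{1/2}.$$
By the inequalities of Hölder and Minkowski and by (3), its $L_p$-norm is at most $cn^{-1/2}\|\Delta\|_{\mathcal H_{2p}}$. Proposition 3.3 now gives $a_n^{\det}(\xi)_p\le cK_{p,2p}(\xi,n^{-1/2})$. Apply Example 3.2(ii).

(b) *Deterministic nets.* Let $m=4n$, and let $\xi=\Phi(W)$ for the $\sqrt m$-Lipschitz functional
$$\Phi(x):=\max_{1\le i\le m}\chi\Big(s^{-1}\min\Big\{x(t_i)-1-s,\ 1-\max_{j<i}x(t_j)\Big\}\Big).$$
Consider the event $B_i:=\{\max_{t\le t_{i-1}}W_t\le1-s,\ W_{t_{i-1}}\ge1-2s\}$, on which $y:=(1-W_{t_{i-1}})/s\in[1,2]$. On $B_i$ we have $\xi=0$ if $G_i\in[y,y+1]$, and $\xi=1$ if $G_i\in[y+2,y+3]$.

A function with these values has a fixed positive $L_2(dx)$-distance from the affine functions on the union of the two intervals. The Gaussian density is bounded below on $[1,5]$. Hence $R_i\ge1/c$ on $B_i$.

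Let $\varphi_t$ be the density of $W_t$. For $t=t_{i-1}\ge1/2$ and $b:=1-s\in[1/2,1]$, the reflection principle gives
$$\mathbb P(B_i)=\int_0^s\big(\varphi_t(b-x)-\varphi_t(b+x)\big)dx=\int_0^s\varphi_t(b+x)\big(e^{2bx/t}-1\big)dx\ge s^2/c .$$
There are $2n$ such indices $i$. For a deterministic net, $F_i$ is the whole space for at least $n$ of them. So (12) gives $a_n^{\det}(\xi)_2\ge1/c$, and (10) yields the claim.

(c) *Predictable nets.* Let $m=\max\{2n,m_0\}$, where $m_0$ is a large absolute constant. Define $u$ by $\mathbb P(G_1>u)=1/m$, so that $1\le u\le\sqrt{2\log m}$. The variable
$$\xi:=\max_{i\le m}\chi\big(u(G_i-u)\big)$$
is a $2u\sqrt m$-Lipschitz functional of $W$.

Note that $\mathbb P(\max_{j\le m}G_j\le u)\ge1/4$. On $\{\max_{j<i}G_j\le u\}$ we therefore have $\mathbb E_{t_i}\xi=\text{const}+g_i(G_i)$, where
$$\tfrac14\,1_{[u+1/u,\infty)}\le g_i\le1_{(u,\infty)}.$$
For $x\ge1$ the Gaussian tail satisfies $\varphi_1(x)/(2x)\le\mathbb P(G_1>x)\le\varphi_1(x)/x$. This gives $\mathbb P(G_1\ge u+1/u)\ge1/(cm)$ and $\mathbb E[G_11_{\{G_1>u\}}]=\varphi_1(u)\le2u/m$. Thus, on the same event,
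$$R_i=\mathbb Eg_i(G_1)^2-\big(\mathbb Eg_i(G_1)\big)^2-\big(\mathbb EG_1g_i(G_1)\big)^2\ge\frac1{cm}-\frac{1+4u^2}{m^2}\ge\frac1{2cm},$$
provided $m_0$ is large.

At least $m/2$ of the events $F_i$ occur on each path. Hence $\sum_i1_{F_i}R_i\ge1/(4c)$ on $\{\max_{j\le m}G_j\le u\}$. By (12), $a_n^{\rm pred}(\xi)_2$ is bounded below by a positive constant. Now use (10). ∎

**Remark 5.6.** Theorem 1.4 also fails for deterministic nets. Fix $k\ge2$, on which the constants may depend. Let $M$ be even, $m:=4M^{k-1}$ and $n:=m/8$. For a path $x$ put $A_l:=\lfloor Mx(l/(2k))\rfloor$, $l=1,\dots,k$.

There are $m/4$ integer vectors $A$ with $\sum_lA_l=0$ and $0\le A_1,\dots,A_{k-1}<M$. Map them bijectively to the grid points $t(A)\in(3/4,1]$, and put $t(A):=1$ for all other vectors. Let $\Phi$ be the indicator of
$$\Big\{\sum_lA_l>0\Big\}\cup\Big\{\sum_lA_l=0,\ x(t(A))\ge0\Big\}.$$
Ordered vectors with equal sums coincide, so $\Phi$ is increasing. A shift by $h$ changes $A$ with probability at most $cMh$, and changes the sign of $W_{t(A)}$ with probability at most $ch$. Thus $\delta(\Phi)\le cM$, and Theorem 1.4 gives
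$$a_n(\Phi(W))_2^2\le c\,n^{-1}\log(n+1).$$

On the other hand, $R_i\ge1/c$ if $A$ is the vector matched with $t_i$ and $|W_{t_{i-1}}|\le s$. This event has probability at least $M^{-k}s/c$. So (12) gives
$$a_n^{\det}(\Phi(W))_2^2\ge n^{-1/2-1/(k-1)}/c .$$

## 6. Further extensions

One might hope to make Theorem 1.2(i) independent of the constant $\kappa$ in (2). This is impossible already for $d=2$. Let $m$ be even, $s=m^{-1/2}$, $Y_0=0$, and
$$dY^1=dW^1,\qquad dY^2=\cos(Y^1)\,dW^1+s\,dW^2 .$$
Condition (1) holds with $L=2$. By Itô's formula, the $3$-Lipschitz functional
$$F(x):=x_2(1)-\sin x_1(1)-\frac12\int_0^1\sin x_1(t)\,dt$$
satisfies $F(Y)=sW_1^2$, where superscripts denote coordinates. For $\xi:=\sin(F(Y)/s)$ we get $z=(0,\zeta)$ with $\zeta_t=e^{-(1-t)/2}\cos W_t^2$.

Let $I\subseteq[1/2,1]$ be a grid interval of length $1/m$. Put $\bar\zeta:=m\int_I\zeta\,dt$ and $\varrho:=m\int_I\eta_I\cos W^1dt$. For every row vector $u$,
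$$\int_I|z-u\sigma|^2dt\ge\frac1m\big[(su_2)^2\varrho^2+(\bar\zeta-su_2)^2\big]\ge\frac{\bar\zeta^2\min\{1,\varrho^2\}}{2m}=:\beta_I .$$
The variables $\bar\zeta$ and $\varrho$ are independent, with $|\bar\zeta|\le1$ and $\mathbb E\bar\zeta=e^{-1/2}$. Up to an $L_2$-error $O(m^{-1/2})$, $\varrho$ is the product of $\sin W^1_{\inf I}$ and an independent $N(0,1/12)$ variable. Hence $\mathbb E\beta_I\ge1/(cm)$ for large $m$, while $\beta_I\le1/(2m)$.

Lemma 5.4 and (10), with $m$ a large multiple of $n$, give $\sup_{\Phi\in H_\theta}\bar a_n(\Phi(Y))_2\ge n^{-\theta/2}/c$. Uniformly over these models, stopping times therefore have the same worst-case rate as equidistant nets.

Three questions remain open here. The bounds for predictable nets differ by the factor $(\log n)^{\theta/2}$. We do not know whether $q=p$ is allowed in Theorem 5.1(i). Finally, our lower bounds concern classes of functionals; we do not characterize the individual path-dependent functionals that have a given rate.

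## Appendix

The first lemma converts a bound on the number of jumps that holds with high probability into an almost sure one.

**Lemma A.1.** *Let $\xi\in L_p$, $n\ge1$ and $\gamma,\Theta>0$. Assume that:*

(i) *$\|1_BS(z)\|_p\le\Theta\sqrt n\,\mathbb P(B)^\gamma$ for every event $B$.*

(ii) *For each integer $1\le m\le n$ and each $0<u\le1$ there is a step process $v$ with $\mathbb P(N(v)\ge m)\le u/2$ such that*
$$\|1_BS(z-v\sigma)\|_p\le\Theta\sqrt{n/m}\;u^\gamma\qquad\text{whenever }\mathbb P(B)\le u.$$

*Then $a_n(\xi)_p\le c\,\Theta$, where $c$ depends only on $(p,\gamma)$.*

*Proof.* Put $\mu_j:=(1-2^{-\gamma})2^{-\gamma j}n/2$ and $m_j:=\lfloor\mu_j\rfloor$ for $j\ge0$. Let $J$ be the first index with $m_J=0$. For $j<J$, take $v^j$ from (ii) with $(m,u)=(m_j,2^{-j})$. Let $T_j$ be the time of its $m_j$th jump, with $T_j=1$ if there is none.

Put $v^J:=0$, $\rho_{-1}:=0$, $\rho_j:=T_0\vee\dots\vee T_j$ for $j<J$, and $\rho_J:=1$. Define $v:=v^j$ on $[\rho_{j-1},\rho_j)$. This step process has at most $m_j$ jumps in $(\rho_{j-1},\rho_j]$. Hence $N(v)\le\sum_j\mu_j=n/2<n$.

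For $j\ge1$, the event $B_j:=\{\rho_{j-1}<1\}$ is contained in $\{N(v^{j-1})\ge m_{j-1}\}$. So $\mathbb P(B_j)\le2^{-j}$ for all $0\le j\le J$. Using $m_j\vee1\ge\mu_j/2$, we obtain
$$\|S(z-v\sigma)\|_p\le\sum_{j=0}^J\|1_{B_j}S(z-v^j\sigma)\|_p\le\Theta\sum_{j=0}^J\sqrt{\frac{2n}{\mu_j}}\,2^{-\gamma j}\le c\,\Theta\sum_{j\ge0}2^{-\gamma j/2}.$$
Now apply (3). ∎

**Lemma A.2.** *Let $\mu$ be a finite Borel measure on $C$, and let $\Phi:C\to[a,b]$ be increasing and Borel. Then $\Phi$ is an $L_1(\mu)$-limit of cylinder functions $f(x(t_0),\dots,x(t_m))$, where $f$ is smooth, $[a,b]$-valued, and has bounded nonnegative first derivatives.*

*Proof.* Take $[a,b]=[0,1]$. The function $j^{-1}\sum_{i=1}^j1_{\{\Phi\ge i/j\}}$ is within $1/j$ of $\Phi$, so we may assume $\Phi=1_B$ with $B\neq\emptyset$. Choose a nonempty compact set $B_0\subseteq B$ with $\mu(B\setminus B_0)$ small.

Let $C_+$ be the cone of nonnegative paths. The set $B_1:=B_0+C_+$ is closed, satisfies $B_0\subseteq B_1\subseteq B$, and has $B_1+C_+=B_1$. Therefore the Lipschitz functions $(1-j\operatorname{dist}(\cdot,B_1))_+$ are increasing, and they converge pointwise to $1_{B_1}$.

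Compose them with polygonal interpolation on a fine grid and mollify. Both operations preserve monotonicity and the range, and dominated convergence applies. ∎

## References

[D] R. A. DeVore. Nonlinear approximation. *Acta Numerica* 7 (1998).

[F] M. Fukasawa. Efficient discretization of stochastic integrals. *Finance Stoch.* 18 (2014). arXiv:1204.0637.

[Ga] A. M. Garsia. *Martingale Inequalities: Seminar Notes on Recent Progress.* Benjamin, 1973.

[GaL] D. Gasbarra and A. Laitinen. Convergence rate for the hedging error of a path-dependent example. arXiv:1603.04735.

[GG] C. Geiss and S. Geiss. On an approximation problem for stochastic integrals where random time nets do not help. *Stochastic Process. Appl.* 116 (2006).

[GGG] C. Geiss, S. Geiss and E. Gobet. Generalized fractional smoothness and $L_p$-variation of BSDEs with non-Lipschitz terminal condition. *Stochastic Process. Appl.* 122 (2012). arXiv:1103.0371.

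[G] S. Geiss. Quantitative approximation of certain stochastic integrals. *Stoch. Stoch. Rep.* 73 (2002).

[GH] S. Geiss and M. Hujo. Interpolation and approximation in $L_2(\gamma)$. *J. Approx. Theory* 144 (2007).

[GT] S. Geiss and A. Toivola. On fractional smoothness and $L_p$-approximation on the Gaussian space. *Ann. Probab.* 43 (2015), 605–638.

[GY] S. Geiss and J. Ylinen. Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. *Mem. Amer. Math. Soc.* 272 (2021). arXiv:1409.5322.

[GoL] E. Gobet and N. Landon. Almost sure optimal hedging strategy. *Ann. Appl. Probab.* 24 (2014), 1652–1690.

[GTe] E. Gobet and E. Temam. Discrete time hedging errors for options with irregular payoffs. *Finance Stoch.* 5 (2001).

[K] R. L. Karandikar. On pathwise stochastic integration. *Stochastic Process. Appl.* 57 (1995).

[MZ] J. Ma and J. Zhang. Path regularity for solutions of backward stochastic differential equations. *Probab. Theory Related Fields* 122 (2002).

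[Z] J. Zhang. A numerical scheme for BSDEs. *Ann. Appl. Probab.* 14 (2004).
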